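\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\trinorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\large\textbf{THE LEE-YANG THEOREM, RANDOM SIGNS,\\ AND ANALYTICITY OF CORRELATIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fr\"ohlich and Rodriguez showed that the connected correlations of a lattice spin system with the Lee-Yang property have a thermodynamic limit that is analytic in the magnetic field $h$, for $\Re h\neq0$. We give a short proof. On a torus, each connected correlation is, up to a factor tending to one, a Taylor coefficient of the averaged pressure in a field built from random signs. The theorem therefore follows from the argument of Yang and Lee for the pressure. Other boundary conditions are treated at the end.
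\end{abstract}

\section{Introduction}

In 1952, Yang and Lee \cite{YL} explained why the pressure is analytic in a region free of zeros of the partition function. The finite-volume pressures converge for real fields and their real parts are bounded above for complex fields, so the convergence spreads to the whole region. For the Ising ferromagnet they located all zeros on the imaginary axis \cite{LY}. Correlations appear to be harder, since for them neither the convergence nor the bound is evident. In this note we show that the argument for the pressure already covers them.

We consider spins $\sigma_x$, $x\in\Z^d$, whose a-priori distribution is a probability measure $\mu_0$ with support $\Omega\subset[-S,S]$. They interact through a translation-invariant potential $\Phi$, that is, through real functions $\Phi(X)\in C(\Omega^X)$, $X\subset\subset\Z^d$, with $\trinorm{\Phi}:=\sum_{X\ni0}|X|^{-1}\norm{\Phi(X)}_\infty<\infty$. In a finite set $\Lambda$ the Hamiltonian at zero field is
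\begin{equation}\label{H}
H^0_\Lambda=\sum_{X\subset\Lambda}\Phi(X)+W_\Lambda ,
\end{equation}
where the real function $W_\Lambda\in C(\Omega^\Lambda)$ describes the boundary condition. We absorb the inverse temperature $\beta>0$ into the Hamiltonian and the fields, and write
\begin{equation}\label{Z}
Z_\Lambda(\{h_x\})=\int\exp\Big[-H^0_\Lambda(\sigma_\Lambda)+\sum_{x\in\Lambda}h_x\sigma_x\Big]\prod_{x\in\Lambda}d\mu_0(\sigma_x).
\end{equation}
With $\HH_\pm=\{h\in\C:\pm\Re h>0\}$, the \emph{Lee-Yang property} is the statement that
\begin{equation}\label{LY}
Z_\Lambda(\{h_x\})\neq0\qquad\text{if }h_x\in\HH_+\text{ for all }x\in\Lambda .
\end{equation}
Under this condition the connected correlations (Ursell functions)
\begin{equation}\label{corr}
\langle\sigma_{x_1};\dots;\sigma_{x_n}\rangle^c_{\Lambda,h}
=\frac{\partial^n\log Z_\Lambda}{\partial h_{x_1}\cdots\partial h_{x_n}}\bigg|_{h_x\equiv h}
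\end{equation}
are analytic in $h\in\HH_+$. The sites $x_1,\dots,x_n$ need not be distinct. The theorem of Fr\"ohlich and Rodriguez \cite[(1.4) and Proposition 7]{FR} says that
\begin{equation}\label{main}
\begin{split}
&\text{if \eqref{LY} holds, the connected correlations have a thermodynamic limit,}\\
&\text{which is analytic in $h\in\HH_+$ and independent of the boundary condition.}
\end{split}
\end{equation}
The substitution $\sigma\mapsto-\sigma$ gives the same statement for $\HH_-$. As in \cite{FR}, we first impose periodic boundary conditions; see Proposition \ref{P} in Section \ref{S3}.

For Ising spins, results of this kind go back to Lebowitz and Penrose \cite{LP}. The proof in \cite{FR} adds complex plane waves $\eps_\alpha e^{ik_\alpha\cdot x}$ to the field. It obtains convergence of the perturbed pressure from a large-field cluster expansion (cf.\ also \cite{FR2}), continues analytically, and inverts a Fourier transform. The simplest proof we know of is due to Simon \cite{Si}. He combines the polynomial approximation theorem of Lieb and Sokal \cite{LS} with the Gauss-Lucas theorem to derive an inequality of Newman \cite{Ne}. Together with Griffiths' inequalities, this bounds the correlations in complex fields. For convergence in real fields he invokes uniqueness of the equilibrium state \cite{LM,Ru}, a theorem that is itself deduced from analyticity of the pressure.

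Our proof of Proposition \ref{P} consists of that last ingredient alone, the argument of Yang and Lee, together with the elementary identity \eqref{signs}. We keep the parameters $\eps_\alpha$ and the domain of \cite{FR}, but replace the plane waves by random signs. These are real and stationary, so the pressure converges by the usual decomposition into cubes (cf.\ \cite{GL} for random systems). They also select a single correlation directly in position space. No expansion, Fourier inversion, correlation inequality or theory of Gibbs states is needed. Random phases are a known device for extracting the diagonal of a multilinear form, see e.g.\ \cite{AG}; we have not seen them used for the present purpose. The proof extends to multi-component, quantum and unbounded spins, as shown at the end of Section \ref{S3}.

Section \ref{S4} concerns other boundary conditions. For correlations averaged over translations, the same proof applies. For correlations at fixed sites we give a separate, self-contained argument (Proposition \ref{Pbc}). It is valid for bounded one-component spins, which is the setting in which this question is argued in \cite{FR}.

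\section{The Lee-Yang theorem - what we need}\label{S2}

\subsection*{Ising-type models}

These are the models of \cite[Proposition 7]{FR}. The only interactions are $\Phi(\{x,y\})=-J_{xy}\sigma_x\sigma_y$, $x\neq y$, where
\begin{equation}\label{J}
J_{xy}=J_{yx}=J_{x-y,0}\geq0,\qquad J:=\sum_{x\neq0}J_{0x}<\infty ,
\end{equation}
and
\begin{equation}\label{mu}
\mu_0\text{ is even},\qquad\int e^{h\sigma}d\mu_0(\sigma)\neq0\quad\text{for }h\in\HH_+ .
\end{equation}
For them, hypothesis \eqref{LY} is supplied by Newman's form of the Lee-Yang theorem.

\begin{theorem}[\cite{Ne}]\label{T}
Let $\mu_0$ be a probability measure on $\R$ satisfying \eqref{mu} and $\int e^{b\sigma^2}d\mu_0<\infty$ for all $b$. If $H^0_\Lambda=-\sum_{\{x,y\}\subset\Lambda}K_{xy}\sigma_x\sigma_y$ with all $K_{xy}\geq0$, then \eqref{LY} holds.
\end{theorem}

Further models with the Lee-Yang property are surveyed in \cite[Section 2]{FR}.

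\subsection*{Boundary conditions}

The notation $\Lambda\nearrow\Z^d$ refers to a sequence of finite sets that eventually contain any given site. They are rectangles, except in Proposition \ref{Pbc}. The interaction of a rectangle $B$ with its complement is measured by
\[
\delta(B):=\frac1{|B|}\sum_{x\in B}\ \sum_{X\ni x,\,X\not\subset B}\frac{\norm{\Phi(X)}_\infty}{|X|}
=\sum_{X\ni0}\frac{\norm{\Phi(X)}_\infty}{|X|}\cdot\frac{|\{x\in B:x+X\not\subset B\}|}{|B|}.
\]
By dominated convergence, $\delta(B)\to0$ as the sides of $B$ tend to infinity.

Free boundary conditions correspond to $W_\Lambda=0$. Periodic ones are obtained by evaluating $\sum_{x\in\Lambda}\sum_{X\ni x}|X|^{-1}\Phi(X)$ on the periodic extension of $\sigma_\Lambda$. This Hamiltonian is invariant under the translations of the torus $\Lambda$, and $\norm{W_\Lambda}_\infty\leq\delta(\Lambda)|\Lambda|$. In particular,
\begin{equation}\label{W}
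\norm{W_\Lambda}_\infty=o(|\Lambda|).
\end{equation}
Only the invariance and \eqref{W} enter Proposition \ref{P}, so other conventions do equally well. For Ising-type models we omit the coupling of a spin to its own images. The couplings on the torus are then $K_{xy}=\sum_{y'}J_{xy'}\geq0$, summed over the periodic images $y'$ of $y$, and Theorem \ref{T} applies.

\subsection*{The argument of Yang and Lee}

We use the following well-known form of Vitali's theorem; cf.\ \cite{YL,FR,Si}.

\begin{lemma}\label{V}
Let $f_j$ be analytic functions on a convex open set $D\subset\C^m$, with $\sup_j\Re f_j$ bounded above on compact sets. Suppose that $f_j$ has a finite limit at each point of a non-empty open subset $U$ of $D\cap\R^m$. Then the $f_j$ converge with all derivatives, uniformly on compact subsets of $D$, to an analytic function. This function is determined by its values on $U$.
\end{lemma}

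\begin{proof}
An analytic function vanishing on $U$ has zero Taylor series there, and so vanishes on $D$. By Montel's theorem, the locally bounded functions $R_j=e^{f_j}$ therefore converge locally uniformly to some $R$. Since $R\neq0$ on $U$, Hurwitz' theorem shows that $R$ has no zeros. Hence $\nabla f_j=\nabla R_j/R_j$ converges locally uniformly, and it remains to integrate from a point of $U$.
\end{proof}

\section{Analyticity of correlations}\label{S3}

\begin{proposition}\label{P}
Impose periodic boundary conditions and assume \eqref{LY}. Then, for all $n\geq1$ and $x_1,\dots,x_n\in\Z^d$, the limit
\[
\lim_{\Lambda\nearrow\Z^d}\langle\sigma_{x_1};\dots;\sigma_{x_n}\rangle^c_{\Lambda,h}
\]
exists, uniformly on compact subsets of $\HH_+$, and is analytic in $h$. For Ising-type models this holds at every temperature and on all of $\{\Re h\neq0\}$.
\end{proposition}

\begin{proof}
Let $\xi_y=(\xi^1_y,\dots,\xi^n_y)$, $y\in\Z^d$, be independent, each uniformly distributed over the $n$-tuples of signs $\pm1$ whose product is $1$. The product of a non-empty proper subset of these $n$ signs has mean zero, as one sees by flipping one sign inside the subset and one outside. Consequently
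\begin{equation}\label{signs}
\E\big[\xi^1_{y_1}\cdots\xi^n_{y_n}\big]=
\begin{cases}1&\text{if }y_1=\dots=y_n,\\0&\text{otherwise.}\end{cases}
\end{equation}
We place the system in the random field
\begin{equation}\label{field}
h_x=h+\sum_{\alpha=1}^n\eps_\alpha\,\xi^\alpha_{x-x_\alpha},\qquad x\in\Z^d,
\end{equation}
whose law is translation invariant. The parameters range over the convex domain
\[
D=\Big\{(h,\beps)\in\C^{n+1}:\ \Re h>\sum_{\alpha=1}^n|\eps_\alpha|\Big\}.
\]
For each choice of the signs, $Z_\Lambda(\{h_x\})$ has no zeros in $D$, by \eqref{LY}, and is positive at the real points of $D$. It thus has an analytic logarithm that is real at those points. We set
\[
f_\Lambda(h,\beps)=|\Lambda|^{-1}\,\E\log Z_\Lambda(\{h_x\}),
\]
the expectation being a finite sum. The chain rule and \eqref{signs} give
\begin{equation}\label{key}
\begin{split}
\frac{\partial^nf_\Lambda}{\partial\eps_1\cdots\partial\eps_n}(h,\boldsymbol0)
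&=\frac1{|\Lambda|}\sum_{z_1,\dots,z_n\in\Lambda}\E\big[\xi^1_{z_1-x_1}\cdots\xi^n_{z_n-x_n}\big]\,
\langle\sigma_{z_1};\dots;\sigma_{z_n}\rangle^c_{\Lambda,h}\\
&=\frac1{|\Lambda|}\sum_{y\in\Lambda'}\langle\sigma_{x_1+y};\dots;\sigma_{x_n+y}\rangle^c_{\Lambda,h},
\end{split}
\end{equation}
where $\Lambda'=\bigcap_\alpha(\Lambda-x_\alpha)\subset\Z^d$. On the torus all terms of the last sum are equal, and $|\Lambda'|/|\Lambda|\to1$. It therefore suffices to check the two hypotheses of Lemma \ref{V} for $f_\Lambda$.

The upper bound is immediate from \eqref{Z} and \eqref{W}. With $M=\trinorm{\Phi}+S(|h|+\sum_\alpha|\eps_\alpha|)$,
\[
\Re f_\Lambda=|\Lambda|^{-1}\,\E\log|Z_\Lambda|\leq M+|\Lambda|^{-1}\norm{W_\Lambda}_\infty .
\]

To prove convergence, let $(h,\beps)\in D$ be real. Fix a cube $Q$, and pack $\Lambda$ with disjoint translates $Q_1,\dots,Q_m$ of $Q$ so that $m|Q|/|\Lambda|\to1$. In the exponent of \eqref{Z}, delete $W_\Lambda$ and every interaction or field term that does not lie within a single $Q_j$. This changes the exponent, and hence $\log Z_\Lambda$, by at most
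\[
\norm{W_\Lambda}_\infty+m|Q|\,\delta(Q)+M\big(|\Lambda|-m|Q|\big)\leq\big(\delta(Q)+o(1)\big)|\Lambda| ;
\]
here the norm of each deleted $\Phi(X)$ has been shared equally among the sites of $X$. What remains is the product of the partition functions of the $Q_j$ with free boundary conditions. These all have the same law, so
\begin{equation}\label{blocks}
\limsup_{\Lambda\nearrow\Z^d}\big|f_\Lambda(h,\beps)-f^{\mathrm{free}}_Q(h,\beps)\big|\leq\delta(Q).
\end{equation}
Since $\delta(Q)$ is arbitrarily small, $f_\Lambda(h,\beps)$ is a Cauchy sequence, as required.

For Ising-type models, \eqref{LY} holds by Theorem \ref{T}, and replacing $h$ by $-h$ multiplies \eqref{corr} by $(-1)^n$.
\end{proof}

We now turn to the generalizations mentioned in \cite[Section 3]{FR}. For bounded spins with $N\geq2$ components, the Lee-Yang property reads
\begin{equation}\label{LYN}
Z_\Lambda(\{\boldsymbol h_x\})\neq0\qquad\text{if }\Re h^1_x>\sum_{i=2}^N|h^i_x|\text{ for all }x\in\Lambda .
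\end{equation}
It holds, for instance, for the ferromagnetic rotator and Heisenberg models \cite{Du,LS}. Let $\boldsymbol e_1,\dots,\boldsymbol e_N$ be the standard basis of $\R^N$, and replace \eqref{field} by
\[
\boldsymbol h_x=h\,\boldsymbol e_1+\sum_{\alpha=1}^n\eps_\alpha\,\xi^\alpha_{x-x_\alpha}\boldsymbol e_{i_\alpha}.
\]
These fields satisfy the condition in \eqref{LYN} whenever $(h,\beps)\in D$. With no other change, we obtain Proposition \ref{P} for $\langle\sigma^{i_1}_{x_1};\dots;\sigma^{i_n}_{x_n}\rangle^c_{\Lambda,h}$.

The same is true of quantum spins with summable pair interactions obeying \eqref{LYN}. Here $Z$ is the normalized trace of $e^{-H}$, and the derivatives \eqref{corr} are connected Duhamel functions. We have used three properties of $Z$: it factorizes over uncoupled cubes, $|Z|\leq e^{\norm H}$, and $|\log Z-\log Z'|\leq\norm{H-H'}$ for self-adjoint $H,H'$. All three hold for the trace, the last by the min-max principle.

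Finally, Proposition \ref{P} holds for Ising-type models with any of the unbounded measures $\mu_0$ of Theorem \ref{T}. Only the two estimates need to be redone. Put
\[
q_x=1+\sigma_x^2,\qquad\Gamma(t)=\log\int e^{t(1+\sigma^2)}d\mu_0(\sigma),\qquad M=J+|h|+\sum_\alpha|\eps_\alpha| .
\]
Let $H$ be the Hamiltonian including the fields, and $H'$ what is left after the deletion. Both are bounded in modulus by $M\sum_xq_x$. Hence $\Re f_\Lambda\leq\Gamma(M)$, and for real parameters both partition functions $Z,Z'$ are at least $e^{-|\Lambda|\Gamma(M)}$, by Jensen's inequality. Moreover $|H-H'|\leq V:=\sum_xw_xq_x$, where $w_x=\sum_{y\notin Q_j}J_{xy}\leq M$ for $x\in Q_j$, and $w_x=M$ outside the cubes. By Jensen's inequality again, $|\log Z-\log Z'|$ is at most the larger of the thermal averages of $V$ for $H$ and for $H'$. For either average and any $T>0$,
\[
T\langle V\rangle\leq\log\langle e^{TV}\rangle\leq|\Lambda|\Gamma(M)+\sum_{x\in\Lambda}\Gamma(M+Tw_x)
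\leq2|\Lambda|\Gamma(M)+\frac{\Gamma(M+TM)}{M}\sum_{x\in\Lambda}w_x ,
\]
because $\Gamma$ is convex and non-negative on $[0,\infty)$. Divide by $T|\Lambda|$, and let first $\Lambda$, then $Q$, and then $T$ tend to infinity. The first two limits send $|\Lambda|^{-1}\sum_xw_x$ to zero. Thus the left side of \eqref{blocks} still tends to zero as $Q$ grows, which is all that was needed.

\section{Applications}\label{S4}

We apply the preceding ideas to the dependence on boundary conditions. Periodicity served only to make the terms in \eqref{key} equal. By \eqref{blocks}, the limit of $f_\Lambda$ at real points is $\lim_Qf_Q^{\mathrm{free}}$, which does not involve $W_\Lambda$. Hence, for all boundary conditions satisfying \eqref{LY} and \eqref{W}, the translation averages on the right of \eqref{key} converge on $\HH_+$ to one and the same analytic function. This also holds for multi-component and quantum spins satisfying \eqref{LYN}.

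For bounded one-component spins we now remove the average. We assume that
\begin{equation}\label{norm}
\sum_{X\ni0}|X|\,\norm{\Phi(X)}_\infty<\infty ,
\end{equation}
as is the case for all Ising-type models and all interactions of finite range. In place of \eqref{W} we ask only that the boundary recede from every site:
\begin{equation}\label{osc}
\operatorname{osc}_xW_\Lambda\to0\quad\text{as }\Lambda\nearrow\Z^d,\text{ for each }x.
\end{equation}
Here $\operatorname{osc}_x$ is the largest change caused by altering $\sigma_x$ alone. Condition \eqref{osc} holds for free and periodic boundary conditions and for any fixed configuration outside $\Lambda$. In these cases $\operatorname{osc}_xW_\Lambda\leq2\sum_{X\ni x,\,X\not\subset\Lambda}\norm{\Phi(X)}_\infty$; on the torus, one sees this by shifting each term that involves $\sigma_x$ by a period so that it contains $x$.

\begin{proposition}\label{Pbc}
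Assume \eqref{norm}. Let $\Lambda\nearrow\Z^d$ through sets of any shape, with boundary conditions satisfying \eqref{LY} and \eqref{osc}. Then $\langle\sigma_{x_1};\dots;\sigma_{x_n}\rangle^c_{\Lambda,h}$ converges, uniformly on compact subsets of $\HH_+$, to an analytic function that depends neither on the sets nor on the boundary conditions.
\end{proposition}

Here we follow Simon's plan \cite{Si} of bounding the real part of a logarithmic derivative. Our bound is a weak form of Newman's inequality that requires nothing beyond \eqref{LY}. Convergence comes from Dobrushin's coupling argument \cite{Do}, which we include.

\begin{proof}
For $(h,\beps)\in D$, let $F_\Lambda(h,\beps)$ be the value of $\partial\log Z_\Lambda/\partial h_{x_1}$ at the fields $h_x=h+\sum_\alpha\eps_\alpha1_{\{x=x_\alpha\}}$. Differentiating $F_\Lambda$ in $\eps_2,\dots,\eps_n$ at $\beps=\boldsymbol0$ gives \eqref{corr}. It is thus enough to apply Lemma \ref{V} to $-F_\Lambda$.

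We first show that $\Re F_\Lambda\geq-2S$ on $D$. Fix $\Lambda$ and $(h,\beps)$, and let $g(z)$ be the factor by which $Z_\Lambda$ changes when $z$ is added to $h_{x_1}$. Then $g$ is entire, $g(0)=1$, $g'(0)=F_\Lambda$, and $|g(z)|\leq Ce^{S|z|}$ for some $C$. By \eqref{LY}, its zeros have negative real parts. Let $a_1,\dots,a_k$ be those in $|z|<r$, with multiplicity, and set
\[
G(z)=g(z)\prod_{j=1}^k\frac{r^2-\bar a_jz}{r(z-a_j)} .
\]
In this disc $G$ has no zeros, $|G(0)|\geq1$, and $|G|\leq Ce^{Sr}$ by the maximum principle. Carath\'eodory's inequality $|\phi'(0)|\leq\frac2r\sup_{|z|<r}\Re(\phi(z)-\phi(0))$, applied to $\phi=\log G$, yields
\[
-\frac2r\,(Sr+\log C)\leq\Re\frac{G'(0)}{G(0)}
=\Re g'(0)+\sum_{j=1}^k\Big(\frac1{|a_j|^2}-\frac1{r^2}\Big)\Re a_j\leq\Re g'(0).
\]
Letting $r\to\infty$ proves the bound.

At real points of $D$ we have
\[
F_\Lambda(h,\beps)=\big\langle\sigma_{x_1}e^{\sum_\alpha\eps_\alpha\sigma_{x_\alpha}}\big\rangle_{\Lambda,h}\Big/
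\big\langle e^{\sum_\alpha\eps_\alpha\sigma_{x_\alpha}}\big\rangle_{\Lambda,h}.
\]
Regard the Gibbs measures $\langle\,\cdot\,\rangle_{\Lambda,h}$ as measures on the compact space $\Omega^{\Z^d}$, with the spins outside $\Lambda$ frozen. It remains to show that, for all large real $h$, any two weak limit points $\nu,\nu'$ coincide, even if they come from different sets and boundary conditions.

Let $s_+=\max\Omega$, and let $\rho_h$ be the probability measure proportional to $e^{hs}d\mu_0(s)$. Then $\rho_h\to\delta_{s_+}$ weakly as $h\to\infty$. For a configuration $\eta$ off the origin, define the probability measure
\[
\gamma_0(ds\,|\,\eta)\propto e^{-u(s,\eta)}\rho_h(ds),\qquad
u(s,\eta)=\sum_{X\ni0}\big[\Phi(X)(s,\eta)-\Phi(X)(s_+,\eta)\big],
\]
and define $\gamma_x$ by translation. These kernels are continuous in $\eta$. By \eqref{norm} and \eqref{osc} they are uniform limits of the finite-volume conditional laws. Hence $\gamma_x$ is the law of $\sigma_x$ given the other spins under both $\nu$ and $\nu'$.

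Let $\omega_X(s)$ be the supremum over $\eta$ of the modulus of the term in brackets. It is continuous, at most $2\norm{\Phi(X)}_\infty$, and zero at $s_+$. With $A=\norm u_\infty$, which does not depend on $h$, the total variation distance between $\gamma_0(\cdot|\eta)$ and $\gamma_0(\cdot|\eta')$ is at most
\[
e^{2A}\!\int|u(s,\eta)-u(s,\eta')|\,\rho_h(ds)\leq\sum_{y\neq0}c_y1_{\{\eta_y\neq\eta'_y\}},\qquad
c_y:=2e^{2A}\sum_{X\ni0,y}\int\omega_X\,d\rho_h .
\]
By \eqref{norm} and dominated convergence, $\sum_yc_y\leq\frac12$ for all large $h$.

For a coupling of $\nu$ and $\nu'$, let $p_x$ be the probability that $\sigma_x\neq\sigma'_x$. Choose a coupling that minimizes $\sum_x2^{-|x|}p_x$; one exists by compactness and lower semicontinuity. Resampling $(\sigma_x,\sigma'_x)$ from the maximal coupling of $\gamma_x(\cdot|\sigma)$ and $\gamma_x(\cdot|\sigma')$ produces another coupling, with the same $p_y$ for $y\neq x$. Minimality therefore gives
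\[
p_x\leq\sum_{y\neq0}c_y\,p_{x+y}\leq\tfrac12\sup_yp_y\qquad\text{for all }x .
\]
So all $p_x$ vanish, and $\nu=\nu'$.
\end{proof}

\end{document}
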